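\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\W{\mathcal W}
\def\ep{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cz}{Calder\'on--Zygmund}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Compact multilinear commutators]{Compact multilinear commutators:\\ The case without kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every linear or multilinear operator that satisfies the Muckenhoupt weighted estimates and the weak type endpoint estimate is shown to have compact commutators with all functions in $CMO$. No kernel is assumed. The endpoint estimate can be replaced by a bound on the growth of the weighted norms, and the optimal rate is determined. For linear operators on $L^2(w)$ it is $o([w]_{A_2}^{3/2})$.
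\end{abstract}

\maketitle

\section{Introduction and statements of main results}

In \cite{BDMT}, B\'enyi, Dami\'an, Moen and Torres proved that commutators of bilinear \cz\ operators with $CMO$ functions are compact on certain weighted Lebesgue spaces. Their work built on Uchiyama's linear theorem \cite{U}, its weighted form due to Clop and Cruz \cite{CC}, and its bilinear form due to B\'enyi and Torres \cite{BT}. The restrictions on weights and exponents in \cite{BDMT} have since been removed. By the extrapolation theorems of Hyt\"onen and Lappas \cite{HL} and of Cao, Olivo and Yabuta \cite{COY}, compactness on one space spreads to the whole weighted scale; see \cite{KL} for recent extensions. That first instance of compactness is a hypothesis in these theorems. It has been verified for one class of operators at a time, by means of a kernel, a symbol, or a representation by model operators as in \cite{HO}.

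Boundedness of commutators requires no such information. The Cauchy integral argument of Coifman, Rochberg and Weiss \cite{CRW}, developed in \cite{ABKP} and \cite{BMMST}, shows that \emph{any} linear or multilinear operator satisfying weighted estimates has bounded commutators with $BMO$. Is there a principle of the same generality for compactness? We show that there is, although the literal analogue is false.

Let $m\ge1$, ${\bf p}=(p_1,\dots,p_m)\in(1,\infty)^m$ and $1/p=\sum_j1/p_j$. We write $\av f_Q$ for the average of $f$ over a cube $Q\subset\R^n$. A vector weight ${\bf w}=(w_1,\dots,w_m)$ is in the class ${\bf A_p}$ of Lerner et al.\ \cite{LOPTT} if
$$
[{\bf w}]_{\bf A_p}=\sup_Q\,\av{\nu_{\bf w}}_Q\prod_{j=1}^m\av{w_j^{1-p_j'}}_Q^{p/p_j'}<\infty,
\qquad \nu_{\bf w}=\prod_{j=1}^mw_j^{p/p_j}.
$$
For $m=1$ this is Muckenhoupt's class $A_p$.

Let $T$ be any $m$-linear map from $L^\infty_c(\R^n)^m$ to the measurable functions on $\R^n$. We say that $T$ \emph{satisfies weighted estimates} if, for some ${\bf p}$ with $p>1$ and some nondecreasing $\varphi:[1,\infty)\to(0,\infty)$,
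\begin{equation}\label{W}
\|T(f_1,\dots,f_m)\|_{L^p(\nu_{\bf w})}\le\varphi([{\bf w}]_{\bf A_p})\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}
\quad\text{for all }{\bf w}\in{\bf A_p}.
\end{equation}
By extrapolation \cite{LMO,N}, this property does not depend on ${\bf p}$, though the function $\varphi$ does. The commutators of $T$ are
$$
[b,T]_j(f_1,\dots,f_m)=T(f_1,\dots,bf_j,\dots,f_m)-b\,T(f_1,\dots,f_m).
$$
For ${\bf b}=(b_1,\dots,b_m)$ and $\alpha\in\N_0^m$, the iterated commutator $[{\bf b},T]_\alpha$ is obtained by commuting $\alpha_j$ times with $b_j$ in the $j$th entry. The space $CMO$ is the closure of $C_c^\infty$ in $BMO$. An $m$-linear operator is compact if it maps the product of the unit balls to a precompact set.

We say that $T$ \emph{has compact commutators} if
$$
[{\bf b},T]_\alpha:L^{q_1}(w_1)\times\dots\times L^{q_m}(w_m)\to L^q(\nu_{\bf w})
$$
is compact for all ${\bf b}\in CMO^m$, $\alpha\ne0$, ${\bf q}\in(1,\infty)^m$ and ${\bf w}\in{\bf A_q}$. Here $q$ and $\nu_{\bf w}$ are formed from ${\bf q}$, and $q\le1$ is allowed. Our first theorem says that the two basic conclusions of \cz\ theory already imply this property.

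\begin{theorem}\label{weak}
Suppose that an $m$-linear operator $T$ satisfies weighted estimates and is bounded from $L^1\times\dots\times L^1$ to $L^{1/m,\infty}$. Then $T$ has compact commutators.
\end{theorem}

The endpoint hypothesis is unweighted, and $\varphi$ may grow arbitrarily fast. When $\varphi$ grows slowly, no endpoint hypothesis is needed. Put $s_0=p$, $s_j=p_j'$ for $1\le j\le m$, and
$$
\theta({\bf p})=\frac1p\Big(1+\min_{0\le i<j\le m}\frac{s_i+s_j}2\Big).
$$

\begin{theorem}\label{quant}
Suppose that an $m$-linear operator $T$ satisfies \eqref{W} for some ${\bf p}$ with $p>1$, and that
$$
\liminf_{t\to\infty}\,t^{-\theta({\bf p})}\varphi(t)=0.
$$
Then $T$ has compact commutators.
\end{theorem}

For $p_1=\dots=p_m=m+1$ we have $\theta({\bf p})=\frac{2m+1}{m+1}$, which is $3/2$ for linear and $5/3$ for bilinear operators. At these exponents \cz\ operators satisfy \eqref{W} with $\varphi(t)=Ct$, by \cite{H} and \cite{DLP}, and so does every operator dominated by sparse operators. Thus Hyt\"onen's $A_2$ theorem, used only as an inequality, implies the sufficiency part of Uchiyama's theorem. Likewise, the sharp estimate of Dami\'an, Lerner and P\'erez implies the main results of \cite{BDMT}.

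The rate in Theorem \ref{quant} is optimal for every ${\bf p}$, and the endpoint hypothesis in Theorem \ref{weak} cannot be omitted. One example shows both.

\begin{theorem}\label{sharp}
For all $m,n\ge1$ there is an $m$-linear Fourier multiplier operator $T$ on $\R^n$ with the following properties for every ${\bf p}$ with $p>1$. It satisfies \eqref{W} with $\varphi(t)=C_{\bf p}\,t^{\theta({\bf p})}$. For no $j$ and no nonconstant $b\in BMO$ is $[b,T]_j$ compact from $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$.
\end{theorem}

To our knowledge, Theorems \ref{weak} and \ref{quant} are new even for $m=1$. The closest precedent that we know concerns convolution with a measure on a compact abelian group. Graham, Hare and Ritter \cite{GHR} showed that if such an operator maps $L^q$ to $L^2$ for all $q>1$, then the Fourier transform of the measure vanishes at infinity. Proposition \ref{prob} below may be viewed as an analogue for multilinear operators of weak type with no translation invariance. We also borrow three classical devices: the localization in Kasparov's lemma \cite[Chapter 5]{HR}, the spreading models of Brunel and Sucheston \cite{BS}, and the use of Riesz products together with Bernstein-type inequalities in the study of the Rademacher projection \cite{P}.

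Section \ref{proof} contains the proofs. In Section \ref{closing} we discuss the class of weights in the hypotheses and give an operator covered by our results whose kernel is not even a measure away from the diagonal.

\section{Proofs of the theorems}\label{proof}

We first show that if a commutator is not compact, then $T$ correlates sequences of independent signs that live on separate cubes. We then rule this out under each of the two hypotheses.

Fix $T$, ${\bf p}$ and $\varphi$ as in \eqref{W}. We use two known results.
\begin{enumerate}[{\rm (A)}]
\item \emph{There is a nondecreasing $\tilde\varphi$ such that, for $b\in BMO$, the operator $[b,T]_j$ satisfies \eqref{W} with $\|b\|_{BMO}\,\tilde\varphi$ in place of $\varphi$} \cite[Section 4]{BMMST}.
\item \emph{If an $m$-linear operator satisfies \eqref{W} and is compact from $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$, then it is compact from $L^{q_1}(w_1)\times\dots\times L^{q_m}(w_m)$ to $L^q(\nu_{\bf w})$ for all ${\bf q}\in(1,\infty)^m$ and ${\bf w}\in{\bf A_q}$} \cite[Theorem 1.1]{COY}.
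\end{enumerate}

Let $\Lambda(f_0,\dots,f_m)=\int f_0\,T(f_1,\dots,f_m)$ and $p_0=p'$. Unless otherwise stated, the index $l$ runs over $0,\dots,m$. Thus $s_l=p_l'$, $\sum1/p_l=1$ and $\sum1/s_l=m$. Suppose that $\sigma_0,\dots,\sigma_m$ are weights with
\begin{equation}\label{sigma}
\prod_l\sigma_l^{1/s_l}=1\quad\text{a.e.},\qquad
\prod_l\av{\sigma_l}_R^{1/s_l}\le t\quad\text{for all cubes }R.
\end{equation}
Then $w_j=\sigma_j^{1-p_j}$ gives $\nu_{\bf w}=\sigma_0$ and $[{\bf w}]_{\bf A_p}\le t^p$, so \eqref{W} takes the symmetric form
\begin{equation}\label{form}
|\Lambda(f_0,\dots,f_m)|\le\varphi(t^p)\prod_l\|f_l\,\sigma_l^{-1/s_l}\|_{p_l}.
\end{equation}

By a \emph{tuple} we mean a family ${\bf Q}=(Q_0,\dots,Q_m)$ of dyadic cubes of equal size. We put
$$T_{\bf Q}(f_1,\dots,f_m)=1_{Q_0}T(f_11_{Q_1},\dots,f_m1_{Q_m}).$$
The tuple is \emph{separated} if the cubes $3Q_l$ are pairwise disjoint. It is \emph{split} if $\{0,\dots,m\}$ can be partitioned into nonempty sets $I,J$ with $3Q_i\cap3Q_j=\emptyset$ for $i\in I$, $j\in J$.

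If $g\ge0$ is supported in a cube $Q$, $\av g_Q=1$ and $N\ge2$, let
\begin{equation}\label{v}
v_{g,N}=\max(1,Mg)^{1-1/N},
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator over cubes. This weight equals $1$ outside $3Q$. By the theorem of Coifman and Rochberg \cite{CR}, $[v_{g,N}]_{A_1}\le c_nN$ with $c_n\ge1$. Here $[v]_{A_1}$ is the best constant in $\av v_R\le C\inf_Rv$, infima being essential.

\begin{lemma}\label{local}
Let $f_l$ be bounded functions supported in $Q_l$.
\begin{enumerate}[{\rm (a)}]
\item If ${\bf Q}$ is split and $N\ge2$, then
$$|\Lambda(f_0,\dots,f_m)|\le\varphi\big((c_nN)^{mp}\big)\,|Q_0|\prod_l\av{|f_l|^{N'}}_{Q_l}^{1/N'}.$$
\item Let ${\bf Q}$ be separated and $t\ge1$. Suppose that $v_l\ge1$, $v_l=1$ outside $3Q_l$, and $[v_l]_{A_1}\le c_nt^{s_l}$. Then, with $C=C(n,m,p)$,
$$|\Lambda(f_0,\dots,f_m)|\le\frac{\varphi(Ct^p)}t\prod_l\big(t\,\|f_l\,v_l^{-1/s_l}\|_{p_l}\big).$$
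\end{enumerate}
\end{lemma}

\begin{proof}
(a) Normalize $\av{|f_l|^{N'}}_{Q_l}=1$, and let $v_l$ be the weight \eqref{v} for $g=|f_l|^{N'}$. Then $v_l\ge|f_l|$, so
$$\|f_lv_l^{-1/s_l}\|_{p_l}^{p_l}\le\int|f_l|\le|Q_0|.$$
Put $Y_I=\prod_{i\in I}v_i^{1/s_i}$ and define $Y_J$ likewise. Choose $i_0\in I$, $j_0\in J$, and set
$$\sigma_{i_0}=v_{i_0}Y_J^{-s_{i_0}},\qquad\sigma_{j_0}=v_{j_0}Y_I^{-s_{j_0}},\qquad\sigma_l=v_l\ \text{ otherwise}.$$
Then $\prod\sigma_l^{1/s_l}=1$, $\sigma_l\le v_l$, and $\sigma_l=v_l$ on $Q_l$.

If a cube $R$ is not contained, up to a null set, in any $3Q_l$, then $\inf_Rv_l=1$ and $\av{\sigma_l}_R\le c_nN$ for all $l$. Otherwise we may assume by symmetry that $R\subset3Q_i$ for some $i\in I$. Then $v_j=1$ on $R$ for $j\in J$, and
$$
\prod_l\av{\sigma_l}_R^{1/s_l}\le\prod_{l\in I}\Big(\frac{\av{v_l}_R}{\inf_Rv_l}\Big)^{1/s_l}.
$$
So \eqref{sigma} holds with $t=(c_nN)^m$, and \eqref{form} gives (a).

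(b) Partition $\R^n$ into measurable sets $D_l\supset3Q_l$. With indices taken modulo $m+1$, put
$$y_l=v_l^{1/s_l},\qquad z_l=\frac{y_l}{y_{l-1}}\,t^{-1_{D_l}},\qquad\sigma_l=\big(t^{1/(m+1)}z_l\big)^{s_l}.$$
Then $\prod z_l=1/t$, so $\prod\sigma_l^{1/s_l}=1$. If $R$ is not contained in any $3Q_l$, then
$$\av{z_l^{s_l}}_R\le1+t^{-s_l}\av{v_l}_R\le1+c_n\quad\text{for all }l.$$
If $R\subset3Q_i$, then on $R$ we have $z_i=y_i/t$, $z_{i+1}=1/y_i$, and $z_l=1$ for the other $l$. In this case $\prod\av{z_l^{s_l}}_R^{1/s_l}\le t^{-1}[v_i]_{A_1}^{1/s_i}\le c_n$. Hence \eqref{sigma} holds with $(1+c_n)^mt$ in place of $t$. Since $\sigma_l^{-1/s_l}=t^{1-1/(m+1)}v_l^{-1/s_l}$ on $Q_l$, the claim follows from \eqref{form}.
\end{proof}

\begin{lemma}\label{reduction}
If $T_{\bf Q}:(L^\infty)^m\to L^1$ is compact for every separated tuple ${\bf Q}$, then $T$ has compact commutators.
\end{lemma}

\begin{proof}
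Let ${\bf Q}$ be split. Divide each $Q_l$ into $2^{kn}$ equal subcubes, which writes $T_{\bf Q}$ as a sum of operators $T_{\bf Q'}$. Only $O(2^{knm})$ of the tuples ${\bf Q'}$ are not separated. By Lemma \ref{local}(a), applied to ${\bf Q}$ with $N=m+2$, each $T_{\bf Q'}:(L^\infty)^m\to L^1$ has norm $O(2^{-kn(m+1)/N'})$. Since $(m+1)/N'>m$, letting $k\to\infty$ shows that $T_{\bf Q}:(L^\infty)^m\to L^1$ is compact.

Now take $N\ge2$ with $N'<\min_lp_l$, so that also $N>p$. By Lemma \ref{local}(a), $T_{\bf Q}$ is bounded from $(L^{N'})^m$ to $L^N$. A set that is precompact in $L^1$ and bounded in $L^N$ is precompact in $L^p$. Moreover, truncation approximates the unit ball of $L^{p_j}(Q_j)$ in $L^{N'}$, uniformly, by bounded subsets of $L^\infty$. Therefore
\begin{equation}\label{split}
T_{\bf Q}:L^{p_1}\times\dots\times L^{p_m}\to L^p\ \text{ is compact for every split }{\bf Q}.
\end{equation}
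In the rest of the proof, norms and compactness refer to these spaces.

Let $b\in C_c^\infty$ and $B=[-2^k,2^k)^n\supset\supp b$. For $i\ne l$ and small $\ep>0$, the weights given by $\sigma_i^{1/s_i}=(1+|x|)^{-\ep}$, $\sigma_l^{1/s_l}=(1+|x|)^\ep$, with the others equal to $1$, satisfy \eqref{sigma} for some $t$, because $\sigma_i\in A_1$. Hence, if $f_i$ is supported in $\supp b$ and $f_l$ vanishes on $B$, then
$$|\Lambda(f_0,\dots,f_m)|\lesssim_b2^{-k\ep}\|f_0\|_{p_0}\cdots\|f_m\|_{p_m}.$$
It follows that $[b,T]_j$ is the norm limit, as $k\to\infty$, of $[b,T_B]_j$, where $T_B(f_1,\dots,f_m)=1_BT(f_11_B,\dots,f_m1_B)$.

Fix $B$ and divide it into dyadic cubes $Q$ of side $\delta$, with centers $x_Q$. Replacing $b$ by $\sum b(x_Q)1_Q$ changes $[b,T_B]_j$ by $O(\delta)$ in norm and produces the finite sum
$$\sum_{\bf Q}\big(b(x_{Q_j})-b(x_{Q_0})\big)T_{\bf Q}.$$
If ${\bf Q}$ is not split, all its cubes lie within distance $O(\delta)$ of one another. Its coefficient is then $O(\delta)$, and each cube occurs in a bounded number of such tuples. By H\"older's inequality for sums, with exponents $p_0,\dots,p_m$, these terms add up to an operator of norm $O(\delta)$. The remaining terms are compact by \eqref{split}. Thus $[b,T]_j$ is compact.

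By (A) and density, this extends to $b\in CMO$. If $S$ is compact and satisfies weighted estimates, then $[b,S]_j$ is compact for bounded $b$, and hence for $b\in CMO$ by (A). Induction on $|\alpha|$ and (B) complete the proof.
\end{proof}

A \emph{Rademacher system} on a dyadic cube $Q$ is a sequence of functions $r_k:Q\to\{-1,1\}$, extended by zero, with the following property. There are integers $0=\rho_0<\rho_1<\cdots$ such that $r_k$ is constant on the dyadic subcubes of $Q$ of generation $\rho_k$ and has mean zero on those of generation $\rho_{k-1}$. The $r_k$ are then independent symmetric signs on $Q$. Passing to a subsequence, or changing the signs of some $r_k$, gives another Rademacher system. For finite $S$ we write $r_S=\prod_{k\in S}r_k$, with $r_\emptyset=1_Q$.

\begin{lemma}\label{rad}
Suppose that $T$ does not have compact commutators. Then there are a separated tuple ${\bf Q}$, a set $A\subset\{0,\dots,m\}$ with $0\in A$ and $|A|\ge2$, and Rademacher systems $(r^l_k)_k$ on $Q_l$, $l\in A$, such that
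\begin{equation}\label{corr}
\inf_k|\Lambda(r_k^0,\dots,r_k^m)|>0.
\end{equation}
Here we put $r_k^l=1_{Q_l}$ for $l\notin A$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. By Lemma \ref{reduction} there are a separated ${\bf Q}$ and functions $|f_j^k|\le1_{Q_j}$ such that $h_k=T_{\bf Q}(f_1^k,\dots,f_m^k)$ has no subsequence converging in $L^1$. By Lemma \ref{local}(a), $\Lambda$ is bounded on $\prod_lL^2(Q_l)$. So we may assume that $h_k\to h$ weakly in $L^2$ and $\|h_k-h\|_1\ge c>0$.

Choose $|f_0^k|\le1_{Q_0}$ with $\int(h_k-h)f_0^k=\|h_k-h\|_1$. Write $f_l^k=g_l+d_l^k$, where $d_l^k\to0$ weakly in $L^2$. Then
$$\Lambda(d_0^k,f_1^k,\dots,f_m^k)=\|h_k-h\|_1+o(1).$$
Expanding the other entries, we find a set $A\ni0$ such that $\Lambda$ stays away from zero when evaluated at $d_l^k$ for $l\in A$ and at $g_l$ for $l\notin A$. Since $d_0^k$ is weakly null, $A\ne\{0\}$.

Approximate the $g_l$ in $L^2$ by step functions of a common dyadic generation, and decompose all entries along the cubes of that generation. Replacing ${\bf Q}$ by one of the resulting separated tuples, we may assume that $g_l=1_{Q_l}$ for $l\notin A$. Taking real or imaginary parts, we may assume that the $d_l^k$ are real. They are still weakly null and bounded by $2$.

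Let $E_\rho$ denote averaging over the subcubes of generation $\rho$. For fixed $\rho$ we have $\|E_\rho d_l^k\|_2\to0$. We can therefore choose a subsequence and integers $\rho_k$ inductively so that $d_l^k-(E_{\rho_k}-E_{\rho_{k-1}})d_l^k\to0$ in $L^2$ for $l\in A$. The function $\frac14(E_{\rho_k}-E_{\rho_{k-1}})d_l^k$ lies in the polytope of functions $Q_l\to[-1,1]$ that are constant in generation $\rho_k$ and have mean zero in generation $\rho_{k-1}$. The extreme points of this polytope take only the values $\pm1$, because each cube of generation $\rho_{k-1}$ contains an even number of cubes of generation $\rho_k$. As $|\Lambda|$ is convex in each entry, we may replace these functions by extreme points without decreasing it.
\end{proof}

We will use the following consequence of Ramsey's theorem and a diagonal argument.

\smallskip
\noindent(R) \emph{Suppose that, for each $d$, points $x_S$ of a compact metric space $X_d$ are assigned to the sets $S\subset\N$ with $|S|=d$. Then, after restricting to an infinite subset of $\N$, for every $d$ the points $x_S$ with $|S|=d$ converge as $\min S\to\infty$.}
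\smallskip

Theorem \ref{weak} now reduces to a statement about probability spaces. In the next two results, $(r_k)$ is a countable family of independent symmetric signs, $\W$ is the linear span of their finite products $r_S$, and $\Omega$ is an arbitrary probability space. We begin with an inequality of Bernstein type. It is essential that its conclusion does not involve the constants $C_N$.

\begin{lemma}\label{bern}
Let $V:\W\to L^2(\Omega)$ be linear. Suppose that for every $N\ge2$
$$\|Vg\|_2\le C_N\|g\|_{N'},\qquad\|Vg\|_1\le\psi(N)\|g\|_{N'},$$
where $\psi(N)=O(N)$. Then $\liminf_k\|Vr_k\|_1\le10\,\psi(N)/\sqrt N$ for every $N\ge2$.
\end{lemma}

\begin{proof}
Choose $h_k:\Omega\to\{-1,1\}$ with $|\E(h_kVr_k)|\ge\frac12\|Vr_k\|_1$, and let $h_S=\prod_{k\in S}h_k$. By (R) we may assume that $\E(h_SVr_S)\to c_d$ as $\min S\to\infty$ with $|S|=d$. For $\lambda\in\R$, an integer $K>\lambda^2$, $I=\{k_0+1,\dots,k_0+K\}$ and signs $\ep_k$, put
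$$F=\prod_{k\in I}\Big(1+\frac{\lambda\ep_kr_k}{\sqrt K}\Big),\qquad G=\prod_{k\in I}\Big(1+\frac{i\ep_kh_k}{\sqrt K}\Big).$$
Then $|G|\le e^{1/2}$ and $\|F\|_{N'}\le\|F\|_1^{1-2/N}\|F\|_2^{2/N}\le e^{\lambda^2/N}$.

Averaging $\|VF\|_2^2$ over the signs gives
$$\sum_{S\subset I}(\lambda^2/K)^{|S|}\|Vr_S\|_2^2\le C_N^2e^{2\lambda^2/N}.$$
Let $k_0\to\infty$ and then $K\to\infty$. We obtain $|c_d|^2\lambda^{2d}/d!\le C_N^2e^{2\lambda^2/N}$, and the choice $\lambda^2=Nd$ gives $|c_d|^2\le C_N^2(e^2/N)^d$. Since $N$ is arbitrary,
$$\Phi(z)=\sum_{d\ge0}c_d\frac{(iz)^d}{d!}$$
is an entire function of exponential type zero.

The average of $\E(G\,VF)$ over the signs is $\sum_{S\subset I}(i\lambda/K)^{|S|}\E(h_SVr_S)$. As $k_0\to\infty$ it tends to $\sum_dc_d\binom Kd(i\lambda/K)^d$, which tends to $\Phi(\lambda)$ as $K\to\infty$ by dominated convergence. Hence
\begin{equation}\label{Phi}
|\Phi(\lambda)|\le\psi(N)\,e^{1/2+\lambda^2/N}\qquad(\lambda\in\R,\ N\ge2).
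\end{equation}
Taking $N=2+\lambda^2$, we see that $(\Phi(z)-c_0-ic_1z)/z^2$ is bounded on $\R$. By Bernstein's inequality, an entire function of exponential type zero that is bounded on $\R$ is constant \cite{Boas}. So $\Phi$ is a polynomial of degree at most two, and \eqref{Phi} yields
$$2|c_1|\sqrt N=|\Phi(\sqrt N)-\Phi(-\sqrt N)|\le2e^{3/2}\psi(N).$$
Since $\liminf_k\|Vr_k\|_1\le2|c_1|$, the lemma follows.
\end{proof}

\begin{proposition}\label{prob}
Let $U:\W^m\to L^2(\Omega)$ be $m$-linear. Suppose that
\begin{enumerate}[{\rm (i)}]
\item $\|U(f_1,\dots,f_m)\|_2\le C_N\prod_j\|f_j\|_{N'}$ for every $N\ge2$;
\item $\|U(f_1,\dots,f_m)\|_\gamma\le C\prod_j\|f_j\|_1$ for some $0<\gamma<1$.
\end{enumerate}
Then $\|U(r_k,\dots,r_k)\|_1\to0$.
\end{proposition}

\begin{proof}
If not, we may assume that $\|U(r_k,\dots,r_k)\|_1\ge c>0$ for all $k$.

\emph{Step 1: an invariant model.} For $S\subset\N$ with $|S|=d$, let $x_S$ be the joint law of the $2^{dm}$ variables $U(r_{S_1},\dots,r_{S_m})$, $S_j\subset S$, labeled using the order of $S$. These variables are bounded in $L^2$, so for each $d$ the laws are tight, and (R) provides limit laws $x_d$. The marginal of $x_d$ corresponding to any $d'$ of the $d$ positions is $x_{d'}$.

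Kolmogorov's extension theorem now gives a new operator $U$, with values on a new probability space and with signs $r_\tau$ indexed by $\tau\in\mathbb Q$. It is \emph{invariant}: joint laws of its values do not change when the finitely many indices involved are moved by a strictly increasing map. The bounds (i) and (ii), and any weak type bound, pass to limits in law. By uniform integrability, $\|U(r_\tau,\dots,r_\tau)\|_1\ge c$.

Given finitely many indices, one of which is $\tau$, we can choose distinct rationals $\tau_1,\tau_2,\dots$ that all lie in the same position as $\tau$ relative to the others. We call them \emph{copies} of $\tau$.

\emph{Step 2: the case $m=1$.} We start from the original operator. Nikishin's theorem \cite[III.H]{W} states that a linear map from a Banach space to $L^0(\Omega)$ which is continuous in measure becomes bounded into $L^{1,\infty}$ after a set of arbitrarily small measure is removed from $\Omega$. It applies by (ii). Since the $Ur_k$ are bounded in $L^2$, the lower bound survives with $c/2$ in place of $c$. Applying Step 1 afterwards, we may assume that $U$ is invariant and of weak type $(1,1)$.

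We claim that there are constants $B_d$ such that
\begin{equation}\label{gain}
\|U(fr_S)\|_1\le B_d\,N^{1-d/2}\|f\|_{N'}\qquad(N\ge2)
\end{equation}
whenever $|S|=d$ and $f\in\W$ involves no index from $S$. For $d=0$ this follows from the Marcinkiewicz interpolation theorem. For $d\ge1$, pick $\tau\in S$ and copies $\tau_k$ of $\tau$ relative to $S$ and the indices of $f$. For polynomials $g$ in the signs $r_{\tau_k}$, let
$$Vg=U(fg\,r_{S\setminus\{\tau\}}).$$
By independence, $\|fg\|_{N'}=\|f\|_{N'}\|g\|_{N'}$. So by (i) and the inductive hypothesis, Lemma \ref{bern} applies with $\psi(N)=B_{d-1}N^{1-(d-1)/2}\|f\|_{N'}$. By invariance, $\|Vr_{\tau_k}\|_1=\|U(fr_S)\|_1$ for all $k$. This proves \eqref{gain}.

Letting $N\to\infty$ in \eqref{gain}, we find that $Ur_S=0$ whenever $|S|\ge3$. Consequently, for any signs $\ep_k$,
$$U\Big(\prod_{k=1}^K(1+\ep_kr_k)-\prod_{k=1}^K(1-\ep_kr_k)\Big)=2\sum_{k=1}^K\ep_kUr_k.$$
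The argument of $U$ has $L^1$ norm at most $2$. By (ii), Khintchine's inequality, concavity and invariance,
$$1\gtrsim\E\Big(\sum_{k=1}^K|Ur_k|^2\Big)^{\gamma/2}\ge K^{\gamma/2}\,\E|Ur_1|^\gamma.$$
Thus $Ur_1=0$, a contradiction.

\emph{Step 3: induction on $m$.} Let $m\ge2$ and let $U$ be invariant. We first show that $U(r_{S_1},\dots,r_{S_m})=0$ unless $S_1=\dots=S_m$. Suppose that $J=\{j:\tau\in S_j\}$ is a nonempty proper subset of $\{1,\dots,m\}$, and take copies $\tau_k$ of $\tau$. Insert $g_jr_{S_j\setminus\{\tau\}}$ in the entries $j\in J$, where $g_j$ is a polynomial in the $r_{\tau_k}$, and keep $r_{S_j}$ in the others. This defines a $|J|$-linear operator satisfying (i) and (ii). Its values at $(r_{\tau_k},\dots,r_{\tau_k})$ tend to zero in $L^1$ by induction. All of them have the same law as $U(r_{S_1},\dots,r_{S_m})$, which therefore vanishes.

Define a linear operator by $U_0r_S=U(r_S,\dots,r_S)$, and put $\Pi_I=\prod_{\tau\in I}(1+r_\tau)$. If $I$ contains all indices of $f$, then $U_0f=U(f,\Pi_I,\dots,\Pi_I)$. Since $\|\Pi_I\|_1=1$, the operator $U_0$ satisfies (ii).

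Next, the functions $U_0r_S$ are pairwise orthogonal. Indeed, let $\tau\in S\setminus S'$, and take copies $\tau_k$ relative to $S\cup S'$. The functions
$$U_0\Big(r_{S\setminus\{\tau\}}\,\frac1K\sum_{k=1}^Kr_{\tau_k}\Big)$$
are bounded in $L^2$, being averages of values $U(r_{S''},\dots,r_{S''})$. They tend to zero in $L^\gamma$, hence weakly in $L^2$. By invariance, their inner product with $U_0r_{S'}$ always equals that of $U_0r_S$, which is therefore zero.

Let $y_d=\|U_0r_S\|_2$ for $|S|=d$. Take an integer $N\ge2$ and $|I|=Nd$, so that $\|\Pi_I\|_{N'}=2^d$. Orthogonality and (i) give
$$N^dy_d^2\le\binom{Nd}d\,y_d^2\le\|U(\Pi_I,\dots,\Pi_I)\|_2^2\le C_N^2\,4^{md}.$$
Given $1<q\le2$, choose $N\ge4^m/(q-1)$. Then
$$\|U_0f\|_2^2=\sum_Sy_{|S|}^2|\hat f(S)|^2\le C_N^2\sum_S(q-1)^{|S|}|\hat f(S)|^2\le C_N^2\|f\|_q^2,$$
where $f=\sum\hat f(S)r_S$ and the last step is Bonami's inequality \cite{Bo}. So $U_0$ also satisfies (i). As $\|U_0r_k\|_1\ge c$, this contradicts the case $m=1$.
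\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Suppose that $T$ does not have compact commutators, and apply Lemma \ref{rad}. Let $\Omega=Q_0$ with normalized Lebesgue measure. For $l\in A\setminus\{0\}$, identify $\W$ with a space of functions on $Q_l$ through $r_S\mapsto r^l_S$; this preserves distributions. Insert such functions in the entries $l\in A\setminus\{0\}$ of $T_{\bf Q}$, and $1_{Q_l}$ in the others. We obtain an $(|A|-1)$-linear operator $U$. It satisfies (i) by Lemma \ref{local}(a). It satisfies (ii) for $\gamma<1/m$, since $L^{1/m,\infty}(Q_0)\subset L^\gamma(Q_0)$. By Proposition \ref{prob},
$$|\Lambda(r^0_k,\dots,r^m_k)|\le|Q_0|\,\|U(r_k,\dots,r_k)\|_1\to0,$$
contrary to \eqref{corr}.
\end{proof}

We turn to Theorem \ref{quant}. To reach the optimal rate we need test functions for which the factors $t\|f_lv_l^{-1/s_l}\|_{p_l}$ in Lemma \ref{local}(b) stay bounded. Averages of partial Riesz products have this property.

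\begin{lemma}\label{riesz}
Let $(r_k)$ be a Rademacher system on $Q$. Let $1<q<\infty$, $N\ge2q$, $0<a\le1/2$ and $K\in\N$, with $N/8\le Ka^2\le N$. Put
$$F_k=1_Q\prod_{i=1}^k(1+ar_i),\qquad f=\frac1K\sum_{k=1}^KF_k,\qquad v=v_{F_K,N}.$$
Then $\|fv^{-1/q'}\|_q\le C_qN^{-1/q'}|Q|^{1/q}$.
\end{lemma}

\begin{proof}
Let $\E$ be the average over $Q$, and let $\E_kg=\E(gF_k)$, which is again an expectation. The function $F_k$ is the average of $F_K$ over the cubes of generation $\rho_k$. So $F^*=\max_{k\le K}F_k$ satisfies $(F^*)^{1-1/N}\le v$, and
\begin{equation}\label{tilt}
\E(f^qv^{1-q})\le\frac1K\sum_{k=1}^K\E_k\big[(f/F^*)^{q-1}(F^*)^{(q-1)/N}\big].
\end{equation}
Since $F_j/F^*\le\min(1,F_j/F_k)$, independence gives
$$\E_k(F_j/F^*)^{2q}\le\E\sqrt{F_jF_k}=\Big(\frac{\sqrt{1+a}+\sqrt{1-a}}2\Big)^{|j-k|}\le e^{-a^2|j-k|/8}.$$
Minkowski's inequality then yields
$$\big(\E_k(f/F^*)^{2q}\big)^{1/(2q)}\lesssim_q\frac1{Ka^2}\le\frac8N.$$
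By Doob's inequality, $\E_kF^*\le\E(F^*)^2\le4(1+a^2)^K\le4e^N$. Hence, by Jensen's inequality, $\E_k(F^*)^{2(q-1)/N}\lesssim_q1$. Applying the Cauchy--Schwarz inequality in \eqref{tilt}, we get $\E(f^qv^{1-q})\lesssim_qN^{1-q}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Suppose that $T$ does not have compact commutators, and apply Lemma \ref{rad}. By (R) we may assume that $\Lambda(r_S^0,\dots,r_S^m)\to c_d$ as $\min S\to\infty$ with $|S|=d$. By \eqref{corr}, $c_1\ne0$.

Consider finite sums $f_l=\sum_S\hat f_l(S)r^l_S$ for $l\in A$, and put $f_l=1_{Q_l}$ for $l\notin A$. In each $f_l$, $l\in A$, replace $r^l_k$ by $\ep^l_kr^l_{k_0+k}$. Here the vectors $(\ep_k^l)_{l\in A}$, $k\ge1$, are independent and uniformly distributed among the sign vectors with product $1$. For $J\subset A$, the mean of $\prod_{l\in J}\ep^l_k$ is $1$ if $J=\emptyset$ or $J=A$, and $0$ otherwise. If we evaluate $\Lambda$ on the modified functions, average over the signs, and let $k_0\to\infty$, we therefore obtain
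\begin{equation}\label{diag}
\sum_Sc_{|S|}\prod_{l\in A}\hat f_l(S).
\end{equation}
The modified sequences are Rademacher systems, so Lemmas \ref{local} and \ref{riesz} can be used to bound \eqref{diag}.

We first show that only finitely many $c_d$ are nonzero. Let $K=\lfloor N\rfloor$. Let $f_0$ be the sum of the $r_S^0$ over $S\subset\{1,\dots,K\}$ with $|S|=d$, and let $f_l=1_{Q_l}\prod_{k\le K}(1+r^l_k)$ for $l\in A\setminus\{0\}$. Their normalized $L^{N'}$ norms are at most $\binom Kd^{1/2}$ and $2$, respectively. Lemma \ref{local}(a) gives
$$|c_d|\binom Kd\lesssim\varphi\big((c_nN)^{mp}\big)\binom Kd^{1/2},$$
where the factor inside $\varphi$ is the dimensional constant of that lemma. By hypothesis, the value of $\varphi$ here is $O(N^{mp\theta({\bf p})})$ along a sequence $N\to\infty$. Hence $c_d=0$ for $d>2mp\,\theta({\bf p})$. Let $D\ge1$ be the largest index with $c_D\ne0$.

Choose distinct $i,j\in A$ with $s_i\le s_j\le s_l$ for all other $l\in A$. For large $t$ put $N_l=t^{s_l}$, $K=\lfloor N_j\rfloor$, and
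$$K_l=\lfloor N_l\rfloor,\quad a_l=\tfrac12\quad(l\in A\setminus\{i\}),\qquad K_i=K,\quad a_i=\tfrac12(N_i/N_j)^{1/2}.$$
Then $K_l\ge K$ and $N_l/8\le K_la_l^2\le N_l$ for all $l\in A$. For these $l$, let $f_l$ and $v_l$ be given by Lemma \ref{riesz} with parameters $p_l,N_l,a_l,K_l$. For $l\notin A$, let $v_l=N_l$ on $Q_l$ and $v_l=1$ elsewhere. In all cases $t\|f_lv_l^{-1/s_l}\|_{p_l}\lesssim1$, uniformly over the choice of Rademacher systems. By Lemma \ref{local}(b), the modulus of \eqref{diag} is $O(t^{-1}\varphi(Ct^p))$.

On the other hand, for these functions \eqref{diag} equals
$$\sum_{d=0}^Dc_d\,a^d\,\E\binom\kappa d,\qquad a=\prod_{l\in A}a_l,\quad\kappa=\min_{l\in A}\kappa_l,$$
where the $\kappa_l$ are independent and uniform on $\{1,\dots,K_l\}$. We always have $\kappa\le K$, and $\kappa\ge K/2$ with probability at least $2^{-|A|}$. Thus $a^d\,\E\binom\kappa d\approx(aK)^d$ for $d\le D$ and large $t$. Since $aK\approx t^{(s_i+s_j)/2}\to\infty$, the term $d=D$ dominates. We conclude that
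$$\varphi(Ct^p)\gtrsim t^{1+D(s_i+s_j)/2}\ge t^{p\,\theta({\bf p})}$$
for all large $t$, which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $0\le\phi\in C_c^\infty((-1,1)^n)$ with $\phi(0)>0$. Let $\omega=(1,0,\dots,0)$, $e_k(x)=e^{2\pi i2^k\omega\cdot x}$, $\phi_k=e_k\phi$, and
$$T(f_1,\dots,f_m)=\sum_{k\ge1}\prod_{j=1}^m\phi_k*f_j.$$
For $m=n=1$ this is a Marcinkiewicz multiplier, and its qualitative weighted boundedness is due to Kurtz \cite{Ku}.

Let ${\bf w}\in{\bf A_p}$, $\sigma_0=\nu_{\bf w}$, $\sigma_j=w_j^{1-p_j'}$ and $t=[{\bf w}]_{\bf A_p}^{1/p}$, so that \eqref{sigma} holds. H\"older's inequality, applied to $\sigma_l^{-1/s_l}=\prod_{i\ne l}\sigma_i^{1/s_i}$, shows that $[\sigma_l]_{A_{ms_l}}\le t^{s_l}$. By the sharp reverse H\"older inequality (see \cite[Section 3]{BMMST}), there is $\eta_l>1$ with $\eta_l'\lesssim t^{s_l}$ and $\av{\sigma_l^{\eta_l}}_R^{1/\eta_l}\le2\av{\sigma_l}_R$ for all cubes $R$.

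Let $Q$ be a dyadic cube of side $1$ and $\mu$ a nonzero integer. A lacunary sum $P=\sum a_ke_k^{-\mu}$ satisfies $\av{|P|^q}_{3Q}^{1/q}\lesssim\sqrt q\,\|a\|_{\ell^2}$ for $q\ge1$ \cite[Chapter V]{Z}. With $q=s_l\eta_l'$, H\"older's inequality gives
$$\|P1_{3Q}\|_{L^{s_l}(\sigma_l)}\lesssim t^{s_l/2}\sigma_l(3Q)^{1/s_l}\|a\|_{\ell^2}.$$
By duality, for $g$ supported in $3Q$ and all $\xi\in\R^n$,
\begin{equation}\label{lac}
\Big(\sum_k|\hat g(\xi+\mu2^k\omega)|^2\Big)^{1/2}\lesssim t^{s_l/2}\,\sigma_l(3Q)^{1/s_l}\|g\sigma_l^{-1/s_l}\|_{p_l}.
\end{equation}
The same bound without the factor $t^{s_l/2}$ holds for $\|\hat g\|_\infty\le\|g\|_1$.

Put $g_0=f_01_Q$, $g_j=f_j1_{3Q}$ and $\xi_0=-\xi_1-\dots-\xi_m$. Fourier inversion gives
$$\int_Qf_0\prod_{j=1}^m\phi_k*f_j=\int_{\R^{mn}}\hat g_0(\xi_0-m2^k\omega)\prod_{j=1}^m\hat\phi(\xi_j)\,\hat g_j(\xi_j+2^k\omega)\,d\xi_1\cdots d\xi_m.$$
Sum the absolute values over $k$, using \eqref{lac} for the two indices with the smallest $s_l$ and the supremum bound for the others. Then sum over $Q$, using \eqref{sigma} and H\"older's inequality. The result is
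\begin{equation}\label{abs}
\sum_k\Big|\int f_0\prod_{j=1}^m\phi_k*f_j\Big|\lesssim t^{p\,\theta({\bf p})}\prod_l\|f_l\sigma_l^{-1/s_l}\|_{p_l}.
\end{equation}
So the series defining $T$ converges weakly, and \eqref{W} holds as claimed.

Now let $f_1,\dots,f_m\in C_c^\infty$. We have $\phi_k*(e_kf_j)=e_k(\phi*f_j)$. For $k'\ne k$, integration by parts gives $\|\phi_{k'}*(e_kf_j)\|_\infty\lesssim2^{-\max(k,k')}$. Therefore
$$e_k^{-m}\,T(e_kf_1,\dots,e_kf_m)\to\prod_{j=1}^m\phi*f_j\quad\text{in }L^p,$$
and by density this holds for all $f_j\in L^{p_j}$. For $b\in BMO$ and $f_1,\dots,f_m\in C_c^\infty$ it follows that
$$[b,T]_j(e_kf_1,\dots,e_kf_m)=e_k^mh+o(1)\quad\text{in }L^1,$$
with all supports in a fixed compact set, where
$$h=\big(\phi*(bf_j)-b\,(\phi*f_j)\big)\prod_{1\le i\le m,\ i\ne j}\phi*f_i.$$
If the commutator is compact, a subsequence of $e_k^mh$ converges in $L^1$. By the Riemann--Lebesgue lemma, this forces $h=0$. Taking $f_i=1$ on a large ball for $i\ne j$ and varying $f_j$, we get $(b(y)-b(x))\phi(x-y)=0$ almost everywhere. Hence $b$ is constant.
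\end{proof}

\section{Closing remarks}\label{closing}

1. For $m\ge2$, the class ${\bf A_p}$ in the hypothesis of Theorem \ref{weak} cannot be replaced by $A_{p_1}\times\dots\times A_{p_m}$. Let $H$ be the Hilbert transform and $T(f,g)=Hf\cdot Hg$. This operator is bounded for all such product weights, and from $L^1\times L^1$ to $L^{1/2,\infty}$. However, $[b,T]_1(f,g)=[b,H]f\cdot Hg$. Since $H$ is invertible on $L^{p_2}$, this is not compact even in $g$ alone when $[b,H]f\ne0$.

\smallskip

2. A limited range of weights does not suffice either. Let $\mu$ be the middle-thirds Cantor measure and $Tf=\mu*f$. Then $T$ is bounded on $L^1$, and from $L^q$ to $L^{q'}$ for some $q<2$ \cite{O}. H\"older's inequality on unit intervals shows that $T$ is bounded on $L^2(w)$ whenever $w^{q/(2-q)}\in A_2$. But $e^{-2\pi i3^kx}\mu$ converges weakly to $\hat\mu(1)\mu\ne0$. The last argument in the proof of Theorem \ref{sharp}, with $3^k$ in place of $2^k$, shows that $T$ does not have compact commutators.

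\smallskip

3. The linear $A_2$ bound does not force $T$ to be an integral operator away from the diagonal. For $m=n=1$, let
$$Tf=\sum_{k\ge1}k^{-1/2}\,\phi_k*f,$$
with $\phi_k$ as above. Each convolution with $\phi_k$ has norm $O([w]_{A_2}^{1/2})$ on $L^2(w)$, so the terms with $k\le[w]_{A_2}$ contribute $O([w]_{A_2})$. By \eqref{abs}, the remaining terms contribute $O([w]_{A_2}^{-1/2}[w]_{A_2}^{3/2})$. Thus $\|T\|_{L^2(w)\to L^2(w)}\lesssim[w]_{A_2}$, and Theorem \ref{quant} applies.

The kernel $\phi\sum k^{-1/2}e_k$ is not a measure on any open interval where $\phi>0$. Otherwise a tail of the series, which has arbitrarily small period, would be a measure on the circle. This is impossible, because a lacunary Fourier--Stieltjes series has square summable coefficients \cite[Chapter V]{Z}.

\begin{thebibliography}{99}

\bibitem{ABKP} J. \'Alvarez, R. J. Bagby, D. S. Kurtz and C. P\'erez, \emph{Weighted estimates for commutators of linear operators}, Studia Math. 104 (1993), 195--209.

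\bibitem{BDMT} \'A. B\'enyi, W. Dami\'an, K. Moen and R. H. Torres, \emph{Compact bilinear commutators: the weighted case}, Michigan Math. J. 64 (2015), 39--51; arXiv:1310.6268.

\bibitem{BMMST} \'A. B\'enyi, J. M. Martell, K. Moen, E. Stachura and R. H. Torres, \emph{Boundedness results for commutators with BMO functions via weighted estimates: a comprehensive approach}, Math. Ann. 376 (2020), 61--102; arXiv:1710.08515.

\bibitem{BT} \'A. B\'enyi and R. H. Torres, \emph{Compact bilinear operators and commutators}, Proc. Amer. Math. Soc. 141 (2013), 3609--3621.

\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{Bo} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier 20 (1970), no. 2, 335--402.

\bibitem{BS} A. Brunel and L. Sucheston, \emph{On B-convex Banach spaces}, Math. Systems Theory 7 (1974), 294--299.

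\bibitem{COY} M. Cao, A. Olivo and K. Yabuta, \emph{Extrapolation for multilinear compact operators and applications}, Trans. Amer. Math. Soc. 375 (2022), 5011--5070; arXiv:2011.13191.

\bibitem{CC} A. Clop and V. Cruz, \emph{Weighted estimates for Beltrami equations}, Ann. Acad. Sci. Fenn. Math. 38 (2013), 91--113.

\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976), 611--635.

\bibitem{DLP} W. Dami\'an, A. K. Lerner and C. P\'erez, \emph{Sharp weighted bounds for multilinear maximal functions and Calder\'on--Zygmund operators}, J. Fourier Anal. Appl. 21 (2015), 161--181.

\bibitem{GHR} C. C. Graham, K. E. Hare and D. L. Ritter, \emph{The size of $L^p$-improving measures}, J. Funct. Anal. 84 (1989), 472--495.

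\bibitem{HO} T. S. H\"anninen and T. Oikari, \emph{Compactness of operators via weak-integral representations}, arXiv:2612.08647.

\bibitem{HR} N. Higson and J. Roe, \emph{Analytic K-Homology}, Oxford University Press, 2000.

\bibitem{H} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. 175 (2012), 1473--1506.

\bibitem{HL} T. Hyt\"onen and S. Lappas, \emph{Extrapolation of compactness on weighted spaces}, Rev. Mat. Iberoam. 39 (2023), 91--122.

\bibitem{KL} S. Kakaroumpas and S. Lappas, \emph{Compact sets in quasi-Banach function spaces and multilinear extrapolation of compactness on $L^{p(\cdot)}(w)$}, arXiv:2605.27165.

\bibitem{Ku} D. S. Kurtz, \emph{Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces}, Trans. Amer. Math. Soc. 259 (1980), 235--254.

\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres and R. Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory}, Adv. Math. 220 (2009), 1222--1264.

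\bibitem{LMO} K. Li, J. M. Martell and S. Ombrosi, \emph{Extrapolation for multilinear Muckenhoupt classes and applications}, Adv. Math. 373 (2020), 107286.

\bibitem{N} Z. Nieraeth, \emph{Quantitative estimates and extrapolation for multilinear weight classes}, Math. Ann. 375 (2019), 453--507.

\bibitem{O} D. M. Oberlin, \emph{A convolution property of the Cantor--Lebesgue measure}, Colloq. Math. 47 (1982), 113--117.

\bibitem{P} G. Pisier, \emph{Sur les espaces de Banach K-convexes}, S\'eminaire d'Analyse Fonctionnelle 1979--1980, Exp. 11, \'Ecole Polytechnique.

\bibitem{U} A. Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. 30 (1978), 163--171.

\bibitem{W} P. Wojtaszczyk, \emph{Banach Spaces for Analysts}, Cambridge University Press, 1991.

\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

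\end{document}
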